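\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage[ruled,noend]{algorithm2e}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\def\eps{\epsilon}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\opt}{\textnormal{OPT}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\E}{\mathbb{E}}

\title{Space--Approximation Tradeoffs for Streaming\\ Vertex-Connectivity Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the vertex-connectivity Survivable Network Design problem (VC-SNDP) in single-pass insertion-only streams. For $n$ vertices and requirements at most $k$, Chekuri, Jain, Mahabadi and Vakilian gave an $O(tk)$-approximation in $\tilde O(k^{1-1/t}n^{1+1/t})$ space. We replace the factor $k$ in the ratio by logarithmic factors, at the price of a factor $k^\eps$ in the space, and we show that some such price must be paid.
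\begin{itemize}
\item For every $t\ge1$ and $\eps\in(0,1]$ we give a deterministic algorithm with ratio $(2/\eps)^{O(1/\eps)}\,t\log(2t)\log(kt)$ and space $\tilde O_\eps(k^{(1+\eps)(1-1/t)}n^{1+1/t})$. For constant $t$ and $k\le n^{1-\Omega(1)}$, this lowers the ratio from $O(k)$ to $O(\log k)$ within the earlier space bound. As in the earlier work, running time is unrestricted.
\item We prove that a $2^{1/(100\eps)}$-approximation needs $\Omega(k^{1+\eps}n)$ bits. So the exponential dependence on $1/\eps$ is necessary, and there is no $O(t)$-approximation in $\tilde O(k^{1-1/t}n^{1+1/t})$ space. This separates vertex connectivity from edge and element connectivity in streams.
\end{itemize}
\end{abstract}

\section{Introduction}

Network design asks for a cheap subgraph that stays connected when parts of it fail. If the candidate edges arrive in a stream and are too many to keep, the algorithm must discard most of them before it knows what the rest of the network looks like. The basic issue is then how much it must remember in order to find a good solution at the end.

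An instance of the vertex-connectivity Survivable Network Design problem (VC-SNDP) consists of a simple undirected graph $G=(V,E)$ on $n$ vertices, weights $w:E\to\{0,1,\dots,W\}$, and a requirement $r(ab)\in\{0,1,\dots,k\}$ for each pair of vertices. An edge set is \emph{feasible} if it contains $r(ab)$ internally vertex-disjoint $ab$-paths for every pair. We seek a feasible set of minimum weight. Asking for edge-disjoint paths instead gives EC-SNDP. The weighted edges arrive once, in an arbitrary order, and the requirements are a read-only input.

Jin, Kapralov, Mahabadi and Vakilian~\cite{JKMV24} gave an $O(t\log k)$-approximation for EC-SNDP in $\tilde O(kn^{1+1/t})$ space. Chekuri, Jain, Mahabadi and Vakilian~\cite{CJMV25} then proposed to store a fault-tolerant spanner and solve the problem on it. Within $\tilde O(k^{1-1/t}n^{1+1/t})$ space they obtained ratio $O(t)$ for edge and element connectivity, and ratio $2tk$ for VC-SNDP. They also proved the ratio $O(\beta t)$, where $\beta$ is the integrality gap of the cut relaxation. For general VC-SNDP, however, $\beta$ can be polynomial in $k$~\cite{CCK08}. This leads to our first question.

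\begin{question}\label{q:upper}
Can VC-SNDP be approximated without a polynomial loss in $k$, in space that grows almost linearly with $k$?
\end{question}

The lower bound in~\cite{CJMV25} is $\Omega(kn+n^{1+1/t})$ for ratios below $2t+1$. It is consistent with the following best possible outcome.

\begin{question}\label{q:lower}
Does VC-SNDP, like its edge and element versions, have an $O(t)$-approximation in $\tilde O(k^{1-1/t}n^{1+1/t})$ space?
\end{question}

\subsection{Results and Techniques}

We answer Question~\ref{q:upper} positively and Question~\ref{q:lower} negatively; see Table~\ref{tab:results}. Throughout, $k\ge2$, the parameter $t\le\log n$ is a positive integer, and logarithms are in base two. A word holds a vertex name or a weight. Following~\cite{CJMV25}, we assume $\log W=\polylog n$ when we write $\tilde O$, and we do not restrict running time.

\paragraph{An algorithm for VC-SNDP:} Our main result is the following.

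\begin{theorem}\label{thm:main}
For every $t$ and every $\eps\in(0,1]$, VC-SNDP has a deterministic single-pass algorithm with approximation ratio
\[
(2/\eps)^{O(1/\eps)}\cdot t\log(2t)\log(kt)
\]
that uses $(2t/\eps)^{O(1)}\cdot k^{(1+\eps)(1-1/t)}\,n^{1+1/t}\log(2W)$ words. The hidden constants are absolute.
\end{theorem}

The theorem also gives improvements with no increase in space.

\begin{corollary}\label{cor:same}
Fix $\gamma\in(0,1]$. In $\tilde O(k^{1-1/t}n^{1+1/t})$ space, VC-SNDP has
\begin{enumerate}
\item[(a)] an $O(\log k)$-approximation, if $t$ is constant and $k\le n^{1-\gamma}$;
\item[(b)] an $O(k^\gamma\, t\log^2(2t))$-approximation, for all $t$ and $k$.
\end{enumerate}
\end{corollary}

\paragraph{Lower bounds:} The exponential dependence on $1/\eps$ is a property of the problem.

\begin{theorem}\label{thm:lower}
Let $d\ge2$ be an integer with $\log k\le d\le k^{1/12}$, and let $n\ge dk\log k$. A randomized single-pass algorithm for VC-SNDP that achieves ratio $k^{1/(100\log d)}$ with probability $2/3$ uses $\Omega(dkn)$ bits. This holds with weights in $\{0,1\}$ and requirements fixed in advance.
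\end{theorem}

For $d=\lfloor k^\eps\rfloor$ the ratio in the theorem is at least $2^{1/(100\eps)}$. Now let $k=\lfloor\sqrt n\rfloor$. Taking $d=\lfloor k^{2/t}\rfloor$ shows that, for each constant $t\ge24$ and large $n$, an algorithm with space $\tilde O(k^{1-1/t}n^{1+1/t})$ has ratio greater than $2^{t/200}$. Taking $d=\polylog n$ shows that space $\tilde O(kn)$ forces ratio $k^{\Omega(1/\log\log n)}$, whereas EC-SNDP has an $O(\log n)$-approximation in that space. The two theorems nearly determine the tradeoff.

\begin{corollary}\label{cor:tight}
Let $n$ be large, $k=\lfloor\sqrt n\rfloor$, $W\le n$, and $C\frac{\log\log n}{\log n}\le\eps\le\frac1{24}$ for a large constant $C$. The best ratio achievable with $k^{1+\eps}n$ bits lies between $2^{\Omega(1/\eps)}$ and $2^{O((1/\eps)\log(1/\eps))}\log k$.
\end{corollary}

We also show that the space must depend on the product of $k$ and a spanner-like term, rather than on their sum (Theorem~\ref{thm:girth}).

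\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c}\toprule
{\bf Approx.} & {\bf Space} & {\bf Note}\\\midrule
$2tk$, \ $O(\beta t)$ & $\tilde O(k^{1-1/t}n^{1+1/t})$ \cite{CJMV25} & \\
$O(t\log(2t)\log(kt))$ & $\tilde O(k^{(1+\eps)(1-1/t)}n^{1+1/t})$ [Here] & constant $\eps>0$\\
$O(\log k)$ & $\tilde O(k^{1-1/t}n^{1+1/t})$ [Here] & constant $t$, $k\le n^{1-\Omega(1)}$\\
$O(k^\gamma t\log^2(2t))$ & $\tilde O(k^{1-1/t}n^{1+1/t})$ [Here] & constant $\gamma>0$\\\midrule
$<2t+1$ & $\Omega(kn+n^{1+1/t})$ bits \cite{CJMV25} & girth conjecture\\
$<2t+1$ & $\Omega(k^{1-1/t}n^{1+1/t})$ bits [Here] & girth conjecture\\
$2^{1/(100\eps)}$ & $\Omega(k^{1+\eps}n)$ bits [Here] & unconditional\\\bottomrule
\end{tabular}
\caption{Single-pass upper and lower bounds for VC-SNDP.}\label{tab:results}
\end{table}

\begin{remark}
Two gaps remain. One is the factor $\log(1/\eps)$ in the exponent. The other is the factor $\log(2t)\log(kt)$: we do not know whether ratio $O(t)$ is possible for every fixed $\eps>0$. Because of this factor, the ratio $2tk$ is still preferable when $k=O(\log^2 t)$.
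\end{remark}

\paragraph{Techniques:} We keep the outline of~\cite{CJMV25}: store a greedy spanner for each weight class, and solve the stored instance exactly. Their analysis replaces a discarded edge $uv$ of an optimal solution by $k$ disjoint paths. We replace it by far fewer edges.

The new edges must cross every minimum vertex cut that the loss of $uv$ makes too small. A single $uv$-path fails whenever it meets the separator. Our main tool, Theorem~\ref{thm:forcing}, lets us advance one step while avoiding the separator. Among any roughly $k^{1+\eps}$ vertices it finds a vertex $y$ and a small set $Y$ such that, for most terminal pairs, every minimum cut with no vertex of $Y$ on its far side has $y$ strictly on its near side. Buying the edges from a vertex $x$ to such a set of its neighbors therefore simulates a safe step from $x$ to $y$. Each vertex has few neighbors to which no safe step is possible, and our spanner provides short routes that avoid those steps. An uncrossing argument then takes us from most pairs to all pairs.

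For the lower bound we orient a high-dimensional grid in exponentially many ways, one for each terminal pair. Every small set of designated vertices then lies in a minimum cut of some pair, so a few edges into the grid cannot replace a missing edge.

\subsection{Related Work}

\paragraph{Offline and Online Network Design:} EC-SNDP has a polynomial-time $2$-approximation~\cite{Jain01}. Chuzhoy and Khanna~\cite{CK09} gave an $O(k^3\log n)$-approximation for VC-SNDP by sampling terminal sets that avoid a given separator. We use their idea in Lemma~\ref{lem:trace}. The hardness proofs in~\cite{KKL04,CCK08} neutralize unwanted paths by padding terminal pairs with common neighbors, and so do our reductions. For uniform requirements, Belgi and Nutov~\cite{BN26} recently proved a constant integrality gap, so the analysis of~\cite{CJMV25} gives ratio $O(t)$ in that case. Long, Mahabadi and Tarnawski~\cite{LMT26} separate vertex from edge connectivity in the online model.

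\paragraph{Fault-Tolerant Spanners:} Spanners of stretch $2t-1$ that tolerate $f$ vertex faults can have $O(f^{1-1/t}n^{1+1/t})$ edges~\cite{BDPW18,BP19}. Theorem~\ref{thm:girth} uses the lower-bound graphs of~\cite{BDPW18}. The fault model closest to ours is that of Bodwin, Haeupler and Parter~\cite{BHP24}, where the failed edges form a graph of maximum degree $f$. Our faults are directed, and only their out-degree is bounded. The levels in our size analysis resemble those in the clustering algorithms of Baswana and Sen~\cite{BS07} and Parter~\cite{Parter22}.

\section{Preliminaries}\label{sec:prelim}

We write $\kappa_J(a,b)$ for the maximum number of internally disjoint $ab$-paths in a graph $J$. The \emph{subdivision} of a graph puts a new vertex, the \emph{midpoint}, on each edge. This preserves $\kappa$ between the original vertices and makes them nonadjacent.

A \emph{separation} $\sigma$ of $J$ is an ordered pair $(L(\sigma),R(\sigma))$ of disjoint vertex sets, its \emph{sides}, with no edge between them. The other vertices form the \emph{separator} $\partial\sigma$, and $|\partial\sigma|$ is the \emph{order} of $\sigma$. The \emph{meet} and \emph{join} of $\sigma=(L,R)$ and $\sigma'=(L',R')$ are the separations
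\[
\sigma\wedge\sigma'=(L\cap L',R\cup R'),\qquad \sigma\vee\sigma'=(L\cup L',R\cap R').
\]
Their separators lie in $\partial\sigma\cup\partial\sigma'$, and counting each vertex gives
\begin{equation}\label{eq:modular}
|\partial(\sigma\wedge\sigma')|+|\partial(\sigma\vee\sigma')|=|\partial\sigma|+|\partial\sigma'|.
\end{equation}
An \emph{$ab$-separation} is one with $a\in L(\sigma)$ and $b\in R(\sigma)$.

\begin{theorem}[Menger's theorem]
If $a,b$ are distinct and nonadjacent, the minimum order of an $ab$-separation is $\kappa_J(a,b)$.
\end{theorem}

By~\eqref{eq:modular}, the minimum $ab$-separations are closed under meet and join.

\subsection{Spanners against Local Faults in Streaming}

\begin{definition}
An \emph{$f$-fault pattern} $F$ assigns to each vertex $x$ a set $F(x)$ of at most $f$ vertices. A walk $x_0,\dots,x_s$ is \emph{blocked} by $F$ if $x_{i+1}\in F(x_i)$ for some $i$. A graph $H$ \emph{$(f,t)$-spans} the pair $uv$ if, for every $f$-fault pattern, $H$ has an unblocked walk from $u$ and an unblocked walk from $v$ that end at the same vertex and have total length at most $2t-1$.
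\end{definition}

Adding edges to $H$ preserves this property. The \emph{greedy algorithm} starts with no edges and stores an arriving edge unless the stored graph already $(f,t)$-spans it. The test can be done by enumeration in $O(n+|E(H)|)$ words, since only the neighbors of $x$ matter in $F(x)$.

\begin{lemma}\label{lem:spanner}
For $f\ge1$, the greedy algorithm stores $O(t^3f^{1-1/t}n^{1+1/t})$ edges.
\end{lemma}

\begin{proof}
The bound is trivial if $f>n$, so let $f\le n$. Put
\[
\Delta=\lceil49t^2f^{1-1/t}n^{1/t}\rceil,\qquad \eta=\frac{3tf}{\Delta},\qquad \eta_s=s\Big(1+\frac1t\Big)^s\frac f\Delta,\qquad p_s=\frac{(16t\eta)^{s-1}}{\Delta}.
\]
Then $\eta_s\le\eta\le1/(4t)$ for $1\le s\le t$. An \emph{$s$-spread} at $x$ is a probability distribution on walks of length $s$ from $x$ in the stored graph with two properties. Each $f$-fault pattern blocks the walk with probability at most $\eta_s$, and each vertex is its end with probability at most $p_s$. No $t$-spread exists, because $p_t=(48t^2f)^{t-1}/\Delta^t<1/n$.

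Give every vertex a level, initially $0$. Charge each newly stored edge to an endpoint of smallest level. Once a vertex has received $\Delta$ charges at its current level, raise its level by one. We claim that a vertex has an $s$-spread from the moment it reaches level $s$, for $1\le s\le t$. Then no vertex reaches level $t$, and at most $t\Delta n$ edges are stored.

For level $1$, use the uniform distribution on the $\Delta$ charged edges. Now let $u$ rise from level $s$ to level $s+1$, where $1\le s<t$, by the edges $uv_1,\dots,uv_\Delta$ in order of arrival. Just before $uv_i$ arrived, $v_i$ had level at least $s$, and so it had an $s$-spread $\mu_i$.

We build a measure $\mu$ on walks from $u$ in $\Delta$ steps, starting from zero. Call a vertex \emph{full} at step $i$ if, at the start of the step, the walks ending there have $\mu$-mass at least $4t\eta p_s$. In step $i$, for each walk $P$ whose end is not full, put mass $\mu_i(P)/\Delta$ on the walk $uv_i$ followed by $P$. At all times, each fault pattern blocks $\mu$-mass at most $f/\Delta+\eta_s\le\eta$. The mass ending at any one vertex is at most $4t\eta p_s+p_s/\Delta\le8t\eta p_s$.

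We bound the $\mu_i$-mass omitted in step $i$. Let $F$ be a fault pattern showing that $uv_i$ was not spanned when it arrived. Let $Z$ be the set of ends of the walks in the support of $\mu_i$ that $F$ does not block. Every walk added to $\mu$ before step $i$ uses only edges stored before $uv_i$. Since $2s+1\le2t-1$, any such walk that ends in $Z$ is blocked by $F$. Hence $Z$ has at most $\eta/(4t\eta p_s)=1/(4tp_s)$ full vertices. The omitted mass is therefore at most $\eta+1/(4t)\le1/(2t)$.

So $\mu$ ends with total mass at least $1-1/(2t)$, and normalizing multiplies it by at most $1+1/t\le2$. As $(1+1/t)(f/\Delta+\eta_s)\le\eta_{s+1}$ and $16t\eta p_s=p_{s+1}$, the result is an $(s+1)$-spread.
\end{proof}

\section{A Streaming Algorithm for Vertex Connectivity Network Design}\label{sec:alg}

\begin{algorithm}[ht]
\caption{The streaming algorithm for VC-SNDP.}\label{alg:main}
\KwIn{A stream of weighted edges, and parameters $k,t,\eps$.}
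Let $f$ be as in Theorem~\ref{thm:exchange}, and let $H_0,H_1,\dots$ be empty graphs on $V$\\
\For{each edge $uv$ in the stream}{
Let $j=0$ if $w(uv)=0$, and otherwise let $2^{j-1}\le w(uv)<2^j$\\
\If{$H_j$ does not $(f,t)$-span $uv$}{add $uv$ to $H_j$}}
\Return a minimum-weight feasible subset of $\bigcup_jE(H_j)$
\end{algorithm}

We analyze Algorithm~\ref{alg:main} by replacing discarded edges one at a time.

\begin{theorem}[Exchange]\label{thm:exchange}
There are $f=k^{1+\eps}(2t/\eps)^{O(1)}$ and $\alpha=(2/\eps)^{O(1/\eps)}t\log(2t)\log(kt)$ with the following property. If $S$ is feasible, $uv\in S$, and a graph $H$ on $V$ $(f,t)$-spans $uv$, then $(S-uv)\cup A$ is feasible for some $A\subseteq E(H)$ with $|A|\le\alpha$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with an optimal solution $\opt$. While the current solution has a discarded edge $e$, apply Theorem~\ref{thm:exchange} to $e$ and the graph $H_j$ of its weight class. This removes $e$ and adds only stored edges, of total weight at most $2\alpha w(e)$. We end with a feasible set of stored edges of weight at most $2\alpha w(\opt)$. Lemma~\ref{lem:spanner} bounds the size of each of the $O(\log(2W))$ graphs $H_j$. The last line of the algorithm enumerates edge sets and tests them by maximum flow, in space linear in the stored graph.
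\end{proof}

Theorem~\ref{thm:exchange} rests on a property of minimum vertex cuts, which we prove in Section~\ref{sec:forcing}.

\begin{definition}
A \emph{$k$-pair} of a graph $J$ is an ordered pair $\pi=(a,b)$ of distinct nonadjacent vertices with $\kappa_J(a,b)<k$. A vertex $x$ \emph{forces} a vertex $y$ for $\pi$ if $x\ne b$ and every minimum $ab$-separation $\sigma$ with $x\notin R(\sigma)$ has $y\in L(\sigma)$. Here $x=y$ is allowed. A set forces $y$ if one of its members does.
\end{definition}

\begin{theorem}[Forcing]\label{thm:forcing}
For $\eps\in(0,1]$ and $\delta\in(0,1/2]$ there are integers
\[
f=k^{1+\eps}\big(2/(\eps\delta)\big)^{O(1)},\qquad z=(2/\eps)^{O(1/\eps)}\log^2(1/\delta)
\]
with the following property. Let $\pi$ be a random $k$-pair of a graph $J$, with any distribution, and let $U$ be a set of at least $f$ vertices. Then there are $y\in U$ and $Y\subseteq U$ with $|Y|\le z$ and $\Pr[Y\text{ forces }y\text{ for }\pi]\ge1-\delta$.
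\end{theorem}

To prove Theorem~\ref{thm:exchange}, take $f$ and $z$ from Theorem~\ref{thm:forcing} with $\delta=1/(16t^2)$. Fix $S$, $uv$ and $H$. Let $B=S-uv$, and let $J$ be the subdivision of $(V,B)$.

\subsection{Repairing a Random Pair}

Call an ordered pair $(a,b)$ \emph{deficient} if $\kappa_B(a,b)<r(ab)$. Then $\kappa_B(a,b)=r(ab)-1$, so $(a,b)$ is a $k$-pair of $J$. We may assume that deficient pairs exist. For a deficient pair, every minimum $ab$-separation of $J$ has one of $u,v$ in each side. Otherwise we could place the midpoint of $uv$ in a side and obtain an $ab$-separation of order $r(ab)-1$ in the subdivision of $S$.

A separation $\sigma$ is \emph{tight} for a deficient pair $(a,b)$ if it is a minimum $ab$-separation of $J$ with $u\in L(\sigma)$ and $v\in R(\sigma)$. An edge \emph{crosses} $\sigma$ if it has one end in each side. An edge set $A$ \emph{repairs} $(a,b)$ if every separation that is tight for $(a,b)$ is crossed by an edge of $A\setminus B$.

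\begin{observation}\label{obs:repair}
If $A$ repairs every deficient pair, then $B\cup A$ is feasible.
\end{observation}

\begin{proof}
Suppose the subdivision of $B\cup A$ has an $ab$-separation of order less than $r(ab)$. Its restriction to $J$ is a minimum $ab$-separation, of order $r(ab)-1$. After exchanging $a$ with $b$ and the two sides if necessary, the restriction is tight. Some edge of $A\setminus B$ crosses it. The midpoint of that edge is one more vertex of the original separator, a contradiction.
\end{proof}

A \emph{patch} is a set of at most $(2t-1)z$ edges of $H$.

\begin{lemma}\label{lem:patch}
For every distribution on deficient pairs, some patch repairs a random pair with probability at least $1-1/(4t)$.
\end{lemma}

\begin{proof}
Draw $(a,b)$ from the distribution, and let $\pi$ be $(a,b)$ or $(b,a)$ with equal probability. Call a neighbor $y$ of $x$ in $H$ \emph{safe for $x$} if some set $Y_{xy}$ of at most $z$ neighbors of $x$ in $H$ forces $y$ for $\pi$ with probability at least $1-\delta$. Let $F(x)$ be the set of neighbors that are not safe for $x$. Then $|F(x)|<f$, since otherwise Theorem~\ref{thm:forcing} would find a safe vertex in $F(x)$.

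So $H$ has walks from $u$ and from $v$ to a common end, of total length at most $2t-1$, in which every step $x\to y$ is safe. Let $A$ consist of the edges from $x$ to $Y_{xy}$, over all these steps. With probability at least $1-2\delta(2t-1)\ge1-1/(4t)$, the set $Y_{xy}$ forces $y$ for $(a,b)$ at every step of the first walk, and for $(b,a)$ at every step of the second. We show that $A$ then repairs $(a,b)$.

Suppose that no edge of $A\setminus B$ crosses a tight separation $(L,R)$. Consider a step $x\to y$ of the first walk with $x\in L$, and let $x'\in Y_{xy}$ force $y$. If $x'\notin R$, then $y\in L$. If $x'\in R$, then $xx'\in B$, and its midpoint $p$ lies in the separator. Since $x'\ne b$, the pair $(L+p,R-x')$ is also a minimum $ab$-separation. Thus $y\in L+p$, and again $y\in L$. By induction from $u\in L$, the common end lies in $L$. The same argument for the second walk and the separation $(R,L)$ puts the common end in $R$, a contradiction.
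\end{proof}

\subsection{Repairing All Pairs}

Repeated use of Lemma~\ref{lem:patch} repairs all pairs with $O(\log n)$ patches. To remove the dependence on $n$, we show that few pairs matter on a small vertex set. The \emph{trace} of a separation $(L,R)$ on a set $Q$ is $(L\cap Q,R\cap Q)$.

\begin{lemma}\label{lem:trace}
Let $I$ be a set of deficient pairs and let $Q\subseteq V$ be nonempty. There is $I'\subseteq I$ with $|I'|\le12k^2|Q|^2$ such that the tight separations of pairs in $I'$ and those of pairs in $I$ have the same set of traces on $Q$.
\end{lemma}

\begin{proof}
For $T\subseteq V(J)$ and $I_0\subseteq I$, let $\mathcal F(I_0,T)$ consist of the separations whose separator avoids $T$ and which are tight for some pair of $I_0$ with both terminals in $T$. We first show that this family is closed under meet and join.

Let $\sigma_i=(L_i,R_i)$ be in the family, tight for $(a_i,b_i)$ and of order $o_i$, for $i=1,2$. A \emph{corner} is the intersection of a side of $\sigma_1$ with a side of $\sigma_2$. Together with the union of the other two sides it forms a separation, whose order we call the order of the corner. By~\eqref{eq:modular}, the orders of two opposite corners add up to $o_1+o_2$. All four terminals lie in corners. A corner containing $a_i$ or $b_i$ separates these two vertices, so it has order at least $o_i$. The inequality is strict for the corners $L_1\cap R_2$ and $R_1\cap L_2$, since they contain neither $u$ nor $v$.

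Suppose both of these corners contain a terminal. If they contain terminals of different pairs, their orders add up to more than $o_1+o_2$. Otherwise, by symmetry, they contain $a_1$ and $b_1$, while $a_2\in L_1\cap L_2$ and $b_2\in R_1\cap R_2$. This gives $o_1+o_2>2o_1$ and $o_1+o_2\ge2o_2$. Both cases are impossible. So by symmetry $L_1\cap R_2$ contains no terminal, and hence $a_1\in L_1\cap L_2$ and $b_2\in R_1\cap R_2$. Now $\sigma_1\wedge\sigma_2$ is an $a_1b_1$-separation and $\sigma_1\vee\sigma_2$ is an $a_2b_2$-separation. By~\eqref{eq:modular} both are minimum, so both belong to the family.

Encode the trace of $(L,R)$ by the set $((Q\cap L)\times\{1\})\cup((Q\setminus R)\times\{2\})$. Meet and join become intersection and union. A nonempty family of subsets of $Q\times\{1,2\}$ that is closed under these operations is generated under union by at most $2|Q|+1$ members. These are its least member and, for each element that occurs, the least member containing it. For the traces of $\mathcal F(I,T)$, choose one witnessing pair per generator, and let $I_T$ be the set of these pairs. Since $\mathcal F(I_T,T)$ is closed under join, it has the same traces as $\mathcal F(I,T)$.

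Finally, put each vertex in $T$ independently with probability $1/k$. A given tight separation of a pair in $I$ belongs to $\mathcal F(I,T)$ with probability at least $k^{-2}(1-1/k)^{k-1}\ge1/(ek^2)$. There are at most $3^{|Q|}$ traces, and $3e^{-4/e}<1$. So some $4k^2|Q|$ sets $T$ capture all the traces. Let $I'$ be the union of their sets $I_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
A \emph{pool} consists of a set $I$ of deficient pairs and a multiset $\Pi$ of $M\ge(4t)^4$ patches such that:
\begin{enumerate}
\item[(i)] any subset of $\bigcup\Pi$ that repairs all pairs in $I$ repairs all deficient pairs;
\item[(ii)] for each pair in $I$, the fraction of patches in $\Pi$ that do not repair it is at most $1/(4t)+M^{-1/4}$.
\end{enumerate}
By Lemma~\ref{lem:patch} and the minimax theorem, there is a rational distribution on patches that repairs each deficient pair with probability at least $1-1/(4t)$. So a pool exists, with $I$ the set of all deficient pairs.

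Take a pool with $M$ minimum. Let $Q$ consist of $u$ and the ends of the edges in $\bigcup\Pi$, so that $|Q|\le4tzM$. Whether an edge of $\bigcup\Pi$ crosses a separation depends only on the trace on $Q$. By Lemma~\ref{lem:trace} we may therefore assume that $|I|\le12k^2(4tzM)^2$.

Suppose $M\ge2(4t)^4$, and sample $M'=\lceil M/2\rceil$ patches from $\Pi$ with replacement. Condition (i) is preserved. As $M'\le2M/3$, we have $(M')^{-1/4}-M^{-1/4}\ge M^{-1/4}/10$. By Hoeffding's inequality, the sample violates (ii) with probability at most $|I|e^{-\sqrt M/100}$. Minimality gives $\sqrt M\le100\ln|I|$. So in every case $M\le(ktz)^{O(1)}$, and hence $|I|\le(ktz)^{O(1)}$.

By (ii), a random patch of $\Pi$ fails to repair a given pair of $I$ with probability at most $1/(2t)$. Thus some union $A$ of $O(\log(ktz)/\log(2t))$ patches of $\Pi$ repairs every pair in $I$. By (i) and Observation~\ref{obs:repair}, $B\cup A$ is feasible. Since $z=(2/\eps)^{O(1/\eps)}\log^2(2t)$,
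\[
|A|=O\Big(\frac{tz\log(ktz)}{\log(2t)}\Big)=(2/\eps)^{O(1/\eps)}\,t\log(2t)\log(kt).\qedhere
\]
\end{proof}

\subsection{Choosing the Parameters}

\begin{proof}[Proof of Corollary~\ref{cor:same}]
For (a), apply Theorem~\ref{thm:main} with $2t$ in place of $t$ and $\eps=\gamma/(2t)$. The space is $\tilde O(k^\eps\cdot kn(n/k)^{1/(2t)})$, and $k^\eps\le(n/k)^{1/(2t)}$.

For (b), we may assume $k\ge4$. Take $\eps=\min\{1,\,C\log\log k/(\gamma\log k)\}$ for a large constant $C$. Then $k^\eps$ and $1/\eps$ are polylogarithmic, and $(2/\eps)^{O(1/\eps)}=O(k^{\gamma/2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Theorem~\ref{thm:main}, with $\eps/3$ in place of $\eps$ and $t=\lceil6/\eps\rceil$, uses $k^{1+2\eps/3}n\polylog n\le k^{1+\eps}n$ bits. Theorem~\ref{thm:lower} with $d=\lfloor k^{2\eps}\rfloor$ gives the lower bound.
\end{proof}

\section{Forcing in Minimum Vertex Cuts}\label{sec:forcing}

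In this section we prove Theorem~\ref{thm:forcing}. The idea is that, wherever few vertices force one another, the minimum separations of a pair cut the graph cheaply into much smaller pieces. If $|U|$ is well above $k$, this cannot go on for long. We first treat one pair, and then align the pieces of different pairs so that one set $Y$ serves most of them.

In the next two lemmas, some vertices of $J$ are designated as \emph{points}. A point is \emph{$m$-enclosed} by a vertex set $\Gamma$ if it lies in $\Gamma$ or in a component of $J-\Gamma$ with at most $m$ points. This property survives enlarging $\Gamma$.

\subsection{Refining the Pieces of One Pair}

The next proof counts records in a random order, as in least-element lists~\cite{Cohen97} and tree embeddings~\cite{FRT04}.

\begin{lemma}\label{lem:refine}
There is an absolute constant $c\ge1$ such that the following holds. Let $(a,b)$ be a $k$-pair, let $\Gamma$ be a vertex set containing $b$, let $q\ge2$ be an integer, and let $m>0$. Let $j_0$ be the least positive integer with $mq^{-j_0}<1$. There are vertex sets $\Gamma^1,\Gamma^2,\dots$ with
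\[
|\Gamma^j|+k\le cj^2(\log q)(|\Gamma|+k)
\]
such that each point $y$ that is $m$-enclosed by $\Gamma$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $y\notin\Gamma$, and at least $m/q^2$ points of its component of $J-\Gamma$ force $y$;
\item[(ii)] $y$ is $mq^{-j}$-enclosed by $\Gamma^j$ for some $1\le j\le j_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal L$ consist of the minimum $ab$-separations together with $(V(J),\emptyset)$ and $\bot=(\emptyset,V(J))$. It is closed under meet and join; the empty join is $\bot$. For $x\ne b$, let $\sigma_x$ be the meet of all $\sigma\in\mathcal L$ with $x\notin R(\sigma)$. Then $x\notin R(\sigma_x)$, and $x$ forces exactly the vertices of $L(\sigma_x)$. Moreover, for $x'\neq b$,
\begin{equation}\label{eq:trans}
x'\notin R(\sigma_x)\quad\Longrightarrow\quad L(\sigma_{x'})\subseteq L(\sigma_x).
\end{equation}

Fix $\kappa_J(a,b)$ internally disjoint paths from $a$ to $b$. Deleting $a$ and $\Gamma$ from them leaves at most $|\Gamma|+k$ subpaths, which we call \emph{runs}. The separator of a minimum $ab$-separation consists of exactly one inner vertex from each path. So for $\sigma\in\mathcal L$, every vertex of $\partial\sigma\setminus\Gamma$ lies on a run. Each run consists of a prefix in $L(\sigma)$, then at most one vertex of $\partial\sigma$, then a suffix in $R(\sigma)$. These patterns on a run are totally ordered, and a join induces the largest of the patterns of its members.

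Fix a component $K$ of $J-\Gamma$ with at most $m$ points, and let $\rho$ be the number of runs in it. Write $m_j=mq^{-j}$. We construct sets $S_0\subseteq S_1\subseteq\dots\subseteq K$ and $K\supseteq K_1\supseteq K_2\supseteq\cdots$ with this invariant:
\begin{quote}
$K_j$ is a union of components of $J[K]-S_{j-1}$, and there are at most $m_j^2$ ordered pairs $(x,y)$ of points of $K_j$ in which $x$ forces $y$.
\end{quote}

\emph{Start.} Let $\tau_0=\bigvee_Z\bigwedge_{x\in Z}\sigma_x$, where $Z$ ranges over the sets of $\lceil m/q^2\rceil$ points of $K$. Then $L(\tau_0)$ is the set of vertices forced by at least $m/q^2$ points of $K$. So the points of $K\cap L(\tau_0)$ satisfy (i). Put $S_0=K\cap\partial\tau_0$ and $K_1=K\cap R(\tau_0)$. Then $|S_0|\le\rho$, and the invariant holds for $j=1$.

\emph{Stage $j\ge1$.} Call a point of $K_j$ \emph{light} if it forces at most $m_j$ points of $K_j$. By the invariant, at most $m_j$ points of $K_j$ are not light. If no point is light, put $S_j=S_{j-1}$ and $K_{j+1}=\emptyset$. Otherwise let $\tau$ be the join of $\sigma_x$ over all light $x$. By~\eqref{eq:trans}, a point of $K_j$ lies outside $R(\tau)$ if and only if it is light.

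Draw $N=3q^{2j+2}$ light points $x_1,\dots,x_N$ independently and uniformly. Put $\omega_i=\sigma_{x_1}\vee\dots\vee\sigma_{x_i}$ and $\omega_0=\bot$, and let
\[
S_j=S_{j-1}\cup\big(K\cap(\partial\tau\cup\partial\omega_1\cup\dots\cup\partial\omega_N)\big),\qquad K_{j+1}=K_j\cap L(\tau)\cap R(\omega_N).
\]
The set $K_{j+1}$ is disjoint from $S_j$. A component of $J[K_j]-S_j$ lies within one side of each of $\tau,\omega_1,\dots,\omega_N$. So it lies in $K_{j+1}$, or in $R(\tau)$, or in $L(\omega_i)\cap R(\omega_{i-1})\subseteq L(\sigma_{x_i})$ for some $i$. In the last two cases it has at most $m_j$ points.

On a fixed run, $\omega_i$ differs from $\omega_{i-1}$ only if the pattern of $\sigma_{x_i}$ is strictly the largest among the first $i$. This has probability at most $1/i$. So the expected size of $K\cap\bigcup_i\partial\omega_i$ is at most $\rho(1+\ln N)$.

All points of $K_{j+1}$ are light. A point that is forced by exactly $p$ light points lies in $R(\omega_N)$ with probability at most $e^{-pN/m}$, and $pe^{-pN/m}\le m/N$. So the expected number of forcing pairs in $K_{j+1}$ is at most $m^2/N=m_{j+1}^2/3$. By Markov's inequality we can fix the sample so that neither quantity exceeds three times its bound. The invariant then holds for $j+1$, and $|S_j\setminus S_{j-1}|=O(\rho j\log q)$.

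\emph{Conclusion.} Let $\Gamma^j$ be the union of $\Gamma$ and the sets $S_j$ of all such components $K$. Summing over stages and components gives the size bound. Points of $\Gamma\cup S_0$ satisfy (ii) with $j=1$. Points of $K_j\setminus K_{j+1}$ are $m_j$-enclosed by $\Gamma^j$. Finally, in stage $j_0$ no light point forces a point of $K_{j_0}$, so $K_{j_0+1}$ has no points.
\end{proof}

\subsection{Aligning the Pieces of Different Pairs}

The next lemma adapts the random partition of C\u{a}linescu, Karloff and Rabani~\cite{CKR04}.

\begin{lemma}\label{lem:align}
Let $\pi$ be a random pair, let $\Gamma_\pi$ be a vertex set for each value of $\pi$, and let $m>0$. Let $A_\pi$ be the union of the components of $J-\Gamma_\pi$ with at most $m$ points. There is a single vertex set $\Sigma$ such that every component of $J-\Sigma$ has at most $m$ points and $\E|\Sigma\cap A_\pi|\le\E|\Gamma_\pi|$.
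\end{lemma}

\begin{proof}
For a vertex $x$, let $p_x=\Pr[x\in A_\pi]$ and $p'_x=\Pr[x\in\Gamma_\pi]$. Put $x$ in $\Sigma$ if $p_x+p'_x=0$. Draw independent copies $\pi_1,\pi_2,\dots$ of $\pi$. For every other vertex $x$, let $i(x)$ be the first index $i$ with $x\in A_{\pi_i}\cup\Gamma_{\pi_i}$, and put $x$ in $\Sigma$ if $x\in\Gamma_{\pi_{i(x)}}$.

All neighbors of $A_{\pi_i}$ lie in $A_{\pi_i}\cup\Gamma_{\pi_i}$. Hence adjacent vertices outside $\Sigma$ have the same index, and each component of $J-\Sigma$ lies within a component of some $J[A_{\pi_i}]$. Averaged over $\Sigma$, the quantity $\E|\Sigma\cap A_\pi|$ equals $\sum_x p_xp'_x/(p_x+p'_x)$, summed over the vertices with $p_x+p'_x>0$. This is at most $\sum_xp'_x=\E|\Gamma_\pi|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:forcing}}

\paragraph{Parameters.} Choose an integer $q=(2/\eps)^{O(1/\eps)}$ so large that $\lambda=24c\log q$ satisfies $\lambda^2\le q^{\eps/2}$. Then $\lambda=(2/\eps)^{O(1)}$. Let $\ell$ be the least integer with $\lambda^\ell\ge8/\delta$, and put
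\[
f=\Big\lceil\big(k(8\lambda^2/\delta)^2\big)^{1+\eps}\Big\rceil,\qquad z=\ell\,\lceil q^2\ln(2/\delta)\rceil.
\]
Given $U$ with $|U|\ge f$, let $h$ be the least integer with $q^h>|U|$. Since $1-\eps/2\ge1/(1+\eps)$,
\begin{equation}\label{eq:room}
\lambda^{2(h+\ell)}\le|U|^{\eps/2}(8\lambda^2/\delta)^2\le|U|/k.
\end{equation}

\paragraph{An extremal starting point.} For $U'\subseteq U$ and a vertex set $\Gamma$, say that $(U',\Gamma)$ \emph{has depth $i$} if every component of $J-\Gamma$ contains at most $|U|q^{-i}$ vertices of $U'$, and
\[
|U'|\ge\lambda^{2(h+\ell-i)}(|\Gamma|+k).
\]
By~\eqref{eq:room}, $(U,\emptyset)$ has depth $0$. No depth between $h$ and $h+\ell$ occurs, since the first condition would give $U'\subseteq\Gamma$ and the second would give $|U'|>|\Gamma|$. Fix $(U',\Gamma)$ with the largest depth $i<h$. From now on the points are the vertices of $U'$, and $m_s=|U|q^{-i-s}$.

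\paragraph{The levels.} We define sets $\Gamma_{\pi,s}$ for all $\pi=(a,b)$ and $s=0,1,\dots$, starting with $\Gamma_{\pi,0}=\Gamma\cup\{b\}$. At level $s$, apply Lemma~\ref{lem:align} to the sets $\Gamma_{\pi,s}$ with $m=m_s$. Denote its sets by $A_{\pi,s}$ and $\Sigma_s$, and put
\[
\widetilde\Gamma_{\pi,s}=\Gamma_{\pi,s}\cup(\Sigma_s\cap A_{\pi,s}).
\]
Then apply Lemma~\ref{lem:refine} to $\pi$ and $\widetilde\Gamma_{\pi,s}$ with $m=m_s$, obtaining sets $\widetilde\Gamma^{\,j}_{\pi,s}$. Finally, let
\[
\Gamma_{\pi,s+1}=\bigcup_{j=1}^{s+1}\widetilde\Gamma^{\,j}_{\pi,s+1-j}.
\]
Write $g_s=k+\E|\Gamma_{\pi,s}|$. The two lemmas give $g_s\le2c\log q\sum_{j=1}^sj^2g_{s-j}$ for $s\ge1$. Since $\sum_{j\ge1}j^2\lambda^{-j}\le12/\lambda$, induction yields
\[
g_s\le\lambda^sg_0\le2\lambda^s(|\Gamma|+k).
\]

Let $U_{\pi,s}$ be the set of points that are $m_s$-enclosed by $\Gamma_{\pi,s}$. Then $U_{\pi,0}=U'$. For $1\le s\le h+\ell-i$, the pair $(U_{\pi,s},\Gamma_{\pi,s})$ meets the first condition for depth $i+s$, so it violates the second. Taking expectations,
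\begin{equation}\label{eq:decay}
\E|U_{\pi,s}|\le\lambda^{2(h+\ell-i-s)}g_s\le2\lambda^{-s}|U'|.
\end{equation}

\paragraph{Choosing $y$ and $Y$.} Say that a point $y$ is \emph{served for $\pi$ at level $s$} if $y\notin\Sigma_s$ and at least $m_s/q^2$ points of its component of $J-\Sigma_s$ force $y$ for $\pi$.

Let $y\in U_{\pi,s}$. Then $y$ is $m_s$-enclosed by $\widetilde\Gamma_{\pi,s}$, so Lemma~\ref{lem:refine} applies to it. In case (i), its component of $J-\widetilde\Gamma_{\pi,s}$ lies in $A_{\pi,s}\setminus\Sigma_s$, so $y$ is served at level $s$. In case (ii), $y\in U_{\pi,s'}$ for some $s<s'\le\max\{s+1,h-i\}$. It follows that a point served at no level below $\ell$ lies in $U_{\pi,s}$ for some $\ell\le s\le h+\ell-i$. By~\eqref{eq:decay}, the expected number of such points is at most $4\lambda^{-\ell}|U'|\le\delta|U'|/2$. Hence some point $y$ is served at a level below $\ell$ with probability at least $1-\delta/2$.

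For each $s<\ell$ with $y\notin\Sigma_s$, draw $\lceil q^2\ln(2/\delta)\rceil$ independent uniform points from the component of $y$ in $J-\Sigma_s$. Let $Y$ be the set of all points drawn, so $|Y|\le z$. The component at level $s$ has at most $m_s$ points and does not depend on $\pi$. If $y$ is served for $\pi$ at level $s$, each draw at that level forces $y$ with probability at least $1/q^2$, so they all fail with probability at most $\delta/2$. Therefore some fixed outcome $Y$ forces $y$ with probability at least $1-\delta$ over $\pi$. \qed

\section{Lower Bounds for Streaming VC-SNDP}\label{sec:lb}

Both bounds are reductions from INDEX, as in~\cite{JKMV24,CJMV25}. Alice holds a subset of a known set of $M$ edges. Bob holds one edge $uv$ of that set and must decide, from a single message, whether Alice has it. Success probability $2/3$ requires $\Omega(M)$ bits~\cite{KNR99}. In our reductions Alice streams her edges with weight $1$ and sends the memory contents. Bob then adds edges so that the instance is feasible, with optimum at most $1$ if Alice has $uv$ and with large optimum otherwise.

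\subsection{The Dependence on $k$}

We prove Theorem~\ref{thm:lower}. Put
\[
g=\Big\lfloor\frac{\log k}{12\log d}\Big\rfloor\ge1,\qquad N=3gd\le d^2.
\]
Then $N^{3g}\le\sqrt k$ and $2\cdot3^g\le k/2$. Also $g\ge\log k/(24\log d)$, so $(3/2)^{g/2}>k^{1/(100\log d)}$.

\paragraph{The grid.} Index the coordinates of $\mathbb Z^{3g}$ by $(i,c)\in[g]\times[3]$, with unit vectors $e_{i,c}$. The \emph{nodes} are the pairs $(p,i)$ with $p\in\mathbb Z^{3g}$ and $0\le i\le g$. They are joined by \emph{wires}, whose directions depend on a vector $\nu\in[3]^g$.
\begin{itemize}
\item For each $p$ and $(i,c)$, a wire joins $(p,i-1)$ to $(p+e_{i,c},i)$. It is directed in this order if $c\ne\nu_i$, and in the reverse order if $c=\nu_i$.
\item For each $p$, a wire called a \emph{port} is directed from $(p,g)$ to $(p,0)$.
\end{itemize}
For every $\nu$, each node has equal in-degree and out-degree: both are $2$ if $i\in\{0,g\}$, and both are $3$ otherwise.

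Call $(p,i)$ \emph{inner} if $p\in[N]^{3g}$. Keep only the wires with an inner end, and give each wire that has an outer end a private copy of that end. Such a wire is a \emph{$\nu$-entry} if its tail is outer, and a \emph{$\nu$-exit} if its head is outer. There are $3gN^{3g-1}=N^{3g}/d$ entries and equally many exits. Take enough disjoint copies of this finite grid that the total number $\phi$ of entries lies in $[k/4,k/2]$. There are then $d\phi$ ports and $3gd\phi+\phi$ other wires. Since inner nodes are balanced, for each $\nu$ the wires decompose into $\phi$ directed trails from entries to exits, and some closed trails.

\begin{lemma}\label{lem:grid}
Let $Z$ be a set of fewer than $(3/2)^{g/2}$ ports. For some $\nu$, no directed walk leads from the head of a port in $Z$ to the tail of a port in $Z$.
\end{lemma}

\begin{proof}
Fix $p$ and $p'$ in the same copy, possibly equal, and consider a directed walk from $(p,0)$ to $(p',g)$. Its second coordinate moves on the cycle $0,1,\dots,g,0$. So for each $i\in[g]$, the number of its non-port steps from $i-1$ to $i$, minus the number from $i$ to $i-1$, is one more than the number of ports it uses. Thus $\sum_c(p'-p)_{i,c}\ge1$.

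Let $c_i$ be the least $c$ with $(p'-p)_{i,c}>0$; it depends only on $p$ and $p'$. Coordinate $(i,\nu_i)$ never increases along a directed walk, so $\nu_i\ne c_i$ for every $i$. For uniformly random $\nu$, a walk from $(p,0)$ to $(p',g)$ therefore exists with probability at most $(2/3)^g$. A union bound over the $|Z|^2$ ordered pairs finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Alice holds a subset of the complete bipartite graph between a set $V_1$ of $\lfloor n/2\rfloor$ vertices and a set $V_2$ of $d\phi+1$ vertices. So $M=\Omega(dkn)$. For each $\nu\in[3]^g$ there are two further vertices $a_\nu,b_\nu$, called terminals, with
\[
r(a_\nu b_\nu)=\phi+2\cdot3^g-1\le k.
\]
All other requirements are zero. Bob has $u\in V_1$ and $v\in V_2$. He represents each wire by a vertex, using $V_2-v$ for the ports and new vertices for the other wires. He adds edges of weight zero
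\begin{itemize}
\item between any two wires that share a node;
\item from $a_\nu$ to $u$ and to the $\nu$-entries, and from $b_\nu$ to $v$ and to the $\nu$-exits, for each $\nu$;
\item between any two terminals, except for the pairs $a_\nu b_\nu$.
\end{itemize}
He also adds a \emph{spare path} from $u$ to $v$ through new vertices, with $k$ edges of weight $1$. At most $(3g+1)dk/2+2k\le3gdk\le n/2$ vertices outside $V_1$ are used. Any remaining vertices stay isolated.

The zero-weight edges contain $\phi$ internally disjoint $a_\nu b_\nu$-paths along the trails, and $2\cdot3^g-2$ more through the other terminals. The spare path gives one more, so the instance is feasible. If Alice has $uv$, we can use that edge instead, and the optimum is at most $1$.

Suppose Alice does not have $uv$, and let $S$ be an edge set of weight less than $(3/2)^{g/2}$. Then $S$ misses an edge of the spare path. Let $Z$ be the set of ports incident to edges of weight $1$ in $S$, and take $\nu$ from Lemma~\ref{lem:grid}. Color a node red if it is the head of a $\nu$-exit or is reachable from the head of a port in $Z$. Color the other nodes blue. No wire is directed from red to blue. Call a wire \emph{mixed} if it is directed from blue to red. Each entry-to-exit trail has exactly one mixed wire, and closed trails have none. So there are exactly $\phi$ mixed wires, and by the choice of $\nu$ they include $Z$.

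Let $X$ consist of the mixed wires and the terminals other than $a_\nu,b_\nu$. Let $L$ consist of $a_\nu$, the wires with two blue ends, and the vertices of the spare path from $u$ up to its first missing edge. Let $R$ consist of all other vertices; it contains $b_\nu$, $v$ and $V_1-u$. No edge of weight zero, and no edge of $S$ on the spare path, joins $L$ to $R$. An edge of Alice in $S$ either has an end in $Z\subseteq X$, or joins $v$ to $V_1-u$ inside $R$. So $(L,R)$ is an $a_\nu b_\nu$-separation of $(V,S)$ of order $r(a_\nu b_\nu)-1$, and $S$ is infeasible.

The optimum is thus either at most $1$ or at least $(3/2)^{g/2}>k^{1/(100\log d)}$, and the algorithm solves INDEX.
\end{proof}

\subsection{The Dependence on $t$}

Let $\mathrm{ex}_t(N)$ be the maximum number of edges in an $N$-vertex graph of girth greater than $2t+1$. The deletion method of Erd\H{o}s~\cite{Erdos59} gives $\mathrm{ex}_t(N)=\Omega(N^{1+1/(2t)})$. His girth conjecture asserts that $\mathrm{ex}_t(N)=\Omega(N^{1+1/t})$ for fixed $t$.

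\begin{theorem}\label{thm:girth}
For large $n$ and $k\le n/4$, a randomized single-pass algorithm for VC-SNDP with ratio less than $2t+1$ uses $\Omega(k^2\,\mathrm{ex}_t(\lfloor n/(2k)\rfloor))$ bits. This is $\Omega(k^{1-1/(2t)}n^{1+1/(2t)})$, and under the girth conjecture it is $\Omega(k^{1-1/t}n^{1+1/t})$ for fixed $t$.
\end{theorem}

\begin{proof}
Take an extremal graph $G_0$ on $\lfloor n/(2k)\rfloor$ vertices. Replace each vertex by $h=\lceil k/2\rceil$ copies and each edge by a complete bipartite graph. Alice holds a subset of the resulting edges. Let Bob's edge $uv$ join a copy of $x$ to a copy of $y$. The only nonzero requirement is $r(ab)=2h-1\le k$, for two further vertices $a,b$. Bob adds the edges $au$ and $vb$, and joins both $a$ and $b$ to the other $2h-2$ copies of $x$ and $y$, all with weight zero. He also adds a spare $uv$-path through new vertices, with $2t+1$ edges of weight $1$.

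If Alice has $uv$, the optimum is at most $1$. Suppose she does not. Every feasible solution has an $ab$-path avoiding the other $2h-2$ copies, and this path contains a $uv$-path of weight-$1$ edges. Either that is the spare path, or it projects to an $xy$-walk in $G_0$ that avoids the edge $xy$. In both cases it has at least $2t+1$ edges.
\end{proof}

\end{document}
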